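\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\C\mathrm P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cs}{\mathbin{\#}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{Lefschetz fibrations over spheres of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence $h$-principle for (achiral) Lefschetz fibrations with surface fibers over $S^n$, for every $n\ge 3$. A closed oriented $(n+2)$-manifold admits such a fibration with a prescribed section if and only if it admits a formal one. It follows that $V\cs(S^2\times S^n)$ is a Lefschetz fibration over $S^n$ whenever $V$ is stably parallelizable, or is spin and has dimension at most seven. For a $6$-manifold $V$ this happens exactly when $w_2(V)$ has an integral lift $c$ with $c^3=c\,p_1(V)$.
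\end{abstract}
\maketitle

\section*{Introduction}

Let $V$ be a closed, connected, oriented smooth manifold of dimension $n+2$.

\begin{definition}
A smooth map $f:V\to S^n$ has a Lefschetz singularity at a point if, in suitable local coordinates, it is the germ at $0$ of
\[
\R^{n-2}\times\C^2\to\R^{n-2}\times\C,\qquad (y,z_1,z_2)\mapsto(y,z_1z_2).
\]
It is a Lefschetz fibration if it has no other singularities. It is allowable if, in addition, the regular points of each fiber form a connected set.
\end{definition}

Thus a Lefschetz fibration is a smooth family of nodal surfaces. The coordinates need not respect orientations, so for $n=2$ these are the achiral fibrations. The singular set is a submanifold of codimension four, which $f$ immerses in $S^n$. A fiber may have several nodes, as happens in families of stable curves.

Which manifolds carry such a structure? In dimension four, Harer \cite{H79} showed that all $2$-handlebodies fiber over the disk. Zuddas \cite{Z12} introduced universal Lefschetz fibrations, modelled on the theory of vector bundles, and combined them with Harer's theorem to immerse these handlebodies in $\CP^2$. Etnyre and Fuller \cite{EF06} proved that every closed oriented $4$-manifold fibers over $S^2$ after surgery on one circle. In particular $V\cs(S^2\times S^2)$ fibers when $V$ is simply connected.

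Bases of higher dimension were introduced in \cite{Z15}, with the further requirement that each fiber has at most one node. This makes no difference for $n\le3$ (Remark~\ref{embedded}). Recently Iwakura \cite{I26} used Barden's classification to show that a closed simply connected $5$-manifold fibers over $S^3$ if and only if it is spin$^c$. We know of no general existence theorem in dimension greater than five.

There is an evident necessary condition, expressed in terms of vector bundles. We call an embedded sphere $S\subset V$ a \emph{section} of $f$ if $f_{|S}$ is a diffeomorphism onto $S^n$.

\begin{definition}
A formal Lefschetz fibration with section $S$ consists of
\begin{itemize}
\item[$(1)$] a smooth map $f:V\to S^n$ with section $S$;
\item[$(2)$] a closed, possibly empty, submanifold $\Sigma$ of codimension four, at whose points $f$ has Lefschetz singularities;
\item[$(3)$] a bundle epimorphism $T(V-\Sigma)\to TS^n$ which covers $f$ and agrees with $df$ near $\Sigma\cup S$.
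\end{itemize}
\end{definition}

Nothing is assumed about the singularities of $f$ away from $\Sigma$. Our main result is that this condition is sufficient.

\begin{theorem}\label{main}
Let $n\ge3$. Then $V$ admits a Lefschetz fibration over $S^n$ with section $S$ if and only if it admits a formal one. In this case the fibration can be chosen allowable.
\end{theorem}

The first consequence is an analogue of the theorem of Etnyre and Fuller in all dimensions, with no assumption on the fundamental group.

\begin{corollary}\label{stable}
Let $n\ge3$. Then $V\cs(S^2\times S^n)$ admits an allowable Lefschetz fibration over $S^n$ with a section in each of the following cases:
\begin{itemize}
\item[$(a)$] $TV$ is stably isomorphic to an oriented plane bundle, for instance $V$ is stably parallelizable;
\item[$(b)$] $V$ is spin and $\dim V\le7$.
\end{itemize}
\end{corollary}

In dimension six the answer is complete, and it involves more than the spin$^c$ condition.

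\begin{corollary}\label{six}
Let $\dim V=6$. Then $V\cs(S^2\times S^4)$ admits a Lefschetz fibration over $S^4$ if and only if $w_2(V)$ has an integral lift $c$ such that $c^3=c\,p_1(V)$.
\end{corollary}

For example, $\CP^3$ satisfies the condition with $c=0$. A smooth quartic in $\CP^4$ does not: if $x$ is the hyperplane class, then $c$ must be an odd multiple of $x$, while $p_1=-11x^2$.

The proof of Theorem~\ref{main} starts from the wrinkling theorem of Eliashberg and Mishachev \cite{EM97}. A wrinkle can be traded for Lefschetz singularities by one surgery, provided that it is crossed by a suitable family of circles in the fibers. Such circles exist only locally. We obtain a coherent supply of them from an area-preserving flow in the fibers, and chop the singularities accordingly. Raising the genus along the section then compensates for the surgeries.

Several ideas are borrowed. Membranes, and handles attached fiberwise along them, were used by Eliashberg, Galatius and Mishachev \cite{EGM11} to remove folds up to cobordism. The chopping is a controlled version of that in \cite{EM97}. The relation between wrinkles and Lefschetz singularities in dimension four was studied by Lekili \cite{L09}, and Lemma~\ref{trade} was suggested by Rudolph's braiding of surfaces \cite{R83}, read in a double branched cover.

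Section~\ref{prelim} describes the local models and some elementary modifications of maps. The results are proved in Section~\ref{proofs}, and Section~\ref{final} says what remains open. From now on everything is smooth and $n\ge3$.

\section{Preliminaries}\label{prelim}

Let $g:V\to S^n$ be a map with section $S$. A path or a vector field is \emph{vertical} if it is tangent to the fibers of $g$. An embedding $D\times F\to V$, with $D\subset S^n$, is \emph{over $D$} if $g$ corresponds to the projection. We write $F_{k,1}$ for the disk with $k$ orientable handles.

Since $\dim V\ge5$, homotopic systems of arcs and circles are isotopic. We shall often use the following instance of handle cancellation.
\begin{itemize}
\item[$(*)$] Perform $k$ $0$-surgeries on a manifold. Let $c_1,\dots,c_k$ be disjoint circles such that $c_i$ crosses the $i$-th belt sphere once and misses the others. Then surgery on the $c_i$, with any framings, gives back the original manifold.
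\end{itemize}
All our modifications and identifications take place away from $S$.

\subsection*{Wrinkles and double folds}
Let $y\in\R^{n-1}$, $z\in\R$ and $x=(x_1,x_2)\in\R^2$. A \emph{wrinkle} of $g$ is a region where $g$ is given, in coordinates of source and target, by
\[
(y,z,x)\mapsto(y,t),\qquad t=z^3-3(1-|y|^2)z+Q(x),
\]
on some neighborhood of the \emph{membrane} $\Lambda=\{|y|^2+z^2\le1,\ x=0\}$. It is \emph{definite} if $Q=\pm|x|^2$ and \emph{indefinite} if $Q=x_1x_2$. The neighborhood may be very thin. The membrane is mapped homeomorphically onto the \emph{lens} $L=g(\Lambda)$, which has arbitrarily close smooth disk neighborhoods.

We use the following form of the wrinkling theorem \cite{EM97}; see also \cite{EGM11}.

\begin{theorem}[Eliashberg--Mishachev]\label{EM}
Let a map $f$ be covered by an epimorphism of tangent bundles which agrees with $df$ near a closed set with relatively compact complement. Then there is a map which agrees with $f$ near that set, and which is a submersion except for finitely many disjoint wrinkles.
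\end{theorem}

A \emph{double fold} is a region where $g$ is given by
\[
(y,z,x)\mapsto(y,\,z^3-3z+x_1x_2),\qquad y\in S^{n-1},
\]
near the membrane $\{|z|\le1,\ x=0\}$. Here the target coordinates parametrize an annulus embedded in $S^n$.

\subsection*{Tubes}
Take two disjoint local sections of $g$, defined near a closed disk $D\subset S^n$. Give a thin neighborhood of each of them coordinates $(b,\eta)\in\R^n\times\R^2$ in which $g=b$ and $D=\{|b|\le1\}$. Scale $\eta$ so that these neighborhoods contain the balls $|b|^2+|\eta|^2\le1$. The hypersurface
\[
T=\{(b,\eta,\xi)\in\R^n\times\R^2\times\R\ :\ |\eta|^2-\xi^2=1-|b|^2\}
\]
has two sheets over the complement of the ball. So we can remove the two balls, glue in $T$, and extend the map by $b$. We say that we have attached a \emph{tube} over $D$. This is a $0$-surgery with belt sphere $\xi=0$, and we always choose it orientable.

Over $\Int D$ the two feet of the tube are joined by a neck. The new singular set is $\{|b|=1,\ \eta=0,\ \xi=0\}$. It bounds the membrane $\{\xi=\eta_2=0,\ \eta_1\ge0\}$, which has one point in each neck. A \emph{spherical fold} of a map is a region where it agrees with the germ of $T\to\R^n$ along this membrane.

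\subsection*{Compressions}
Consider a map which is the projection $(\theta,b,u)\mapsto b$ near $S^1\times\{|b|\le\rho\}\times\{0\}$ in $S^1\times\R^m\times\R$. After rescaling $u$, we can replace a thin neighborhood of this set by
\[
\{(w,b,u)\in\C\times\R^m\times\R\ :\ |w|^2=|b|^2+u^2-\rho^2\},\qquad\theta=\arg w .
\]
This is a surgery on the circle $b=u=0$, and $b$ is still defined on the result. We call it the \emph{compression} over $\{|b|\le\rho\}$. For $m=1$ the function $b$ acquires a critical point of index $2$ at level $-\rho$, and one of index $1$ at level $\rho$.

\subsection*{Births}
Let $R$ be the product of an annulus and an interval, with projection $t$ to the interval. Let $R'$ be obtained by surgery on the core of $R$, with framing $\pm1$ relative to the annulus. The trace $N$ of this surgery has a Lefschetz fibration $(a,t)$ over a rectangle, with one singular point, in which $R$ and $R'$ lie over two opposite sides \cite[\S8.2]{GS99}. Take these sides to be $a=-1/2$ and $a=1/2$, extend the fibration as a product in $a$, and pull it back by $y\mapsto a=1-|y|^2$.

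This replaces $B^{n-1}\times R$ by $(S^{n-2}\times N)\cup(B^{n-1}\times R')$. The replacement is a surgery on one circle, because $B^{n-1}\times N$ is obtained from a collar of $B^{n-1}\times R$ by adding one $2$-handle. Hence, given a simple closed curve $c$ in a regular fiber of $g$, a surgery on $c$ creates a sphere $S^{n-2}$ of Lefschetz singularities with vanishing cycle $c$. This sphere embeds in an arbitrarily small disk of the base. We call this the \emph{birth} along $c$.

\subsection*{Stabilizations}
The normal bundle of $S$ is trivial because $n\ge3$. A \emph{reservoir} is a copy of $S^n\times B^2$, embedded over $S^n$, which is parallel to $S$ and disjoint from it. There are reservoirs arbitrarily close to $S$, so we can always take a new one which misses all previous modifications.

To \emph{stabilize} a reservoir, we replace it by $S^n\times F_{k,1}$ and perform births along the meridians $b_1,\dots,b_k$ of the $k$ handles. The births take place over disjoint small disks of regular values, which we can choose freely.

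\begin{lemma}\label{reservoir}
A stabilized reservoir is diffeomorphic, relative to its boundary, to the connected sum of $S^n\times B^2$ and $k$ copies of $S^1\times S^{n+1}$. Consider a vertical arc, away from the births, which has its ends on the boundary and runs once over the $i$-th handle and over no other. It is homotopic, relative to its ends, to an arc which crosses the $i$-th belt sphere once and misses the others.
\end{lemma}

\begin{proof}
The manifold $S^n\times F_{k,1}$ is the exterior of the framed circle $\gamma=\{0\}\times\partial F_{k,1}$ in the boundary of the $1$-handlebody $B^{n+1}\times F_{k,1}$. Surgery on the $b_i$ cancels $k$ of its $2k$ handles. The new fundamental group is free on the curves $a_i$ dual to the $b_i$, and $\gamma=\prod[a_i,b_i]$ becomes null-homotopic, hence unknotted.

It remains to see that $\gamma$ has the trivial framing. Surgery on $\gamma$ yields $S^n\times F_k$ surgered along the $b_i$, where $F_k$ is the closed surface of genus $k$. This manifold is spin, since a spin structure on $F_k$ can be prescribed arbitrarily on the $b_i$. The other framing would produce the nontrivial $S^n$-bundle over $S^2$ as a summand, which is not spin. The assertion about arcs follows from the description of the fundamental group, in which the boundary has trivial image.
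\end{proof}

\section{Proofs of main results}\label{proofs}

We begin with the modification that turns a wrinkle into Lefschetz singularities.

Consider an indefinite wrinkle whose coordinates are defined near the set
\[
\Lambda_r=\{|y|^2+z^2\le1,\ |x_1|\le r,\ x_2=0\}.
\]
This set is a union of vertical segments, one over each point of the lens $L$. Where $x_1\neq0$, the functions $(y,t,z,x_1)$ are coordinates.

\begin{definition}
A closing band for the wrinkle is an embedding of $D\times[-1,1]\times[0,1]$ in the regular set of $g$, over a disk $D$ with $L\subset\Int D$, with the following properties. It meets $\Lambda_r$ only in the two faces $x_1=\pm r$, and these lie in the interiors of its two ends $D\times[-1,1]\times\{0,1\}$. Near these faces the ends lie in $x_1=\pm r$, and the band leaves them along the $x_1$-coordinate lines.
\end{definition}

The central segment of $\Lambda_r$ closes up along the band to a vertical circle, which we call the \emph{core}.

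\begin{lemma}\label{trade}
Let an indefinite wrinkle have a closing band. After a surgery on the core, $g$ can be modified so that the wrinkle is replaced by a sphere $S^{n-2}$ of Lefschetz singularities. The modification is supported in the union of the interior of the band and an arbitrarily small neighborhood of $\Lambda_r$. The two branches at each new singular point are joined to the two long sides of the band by vertical paths of regular points.
\end{lemma}

\begin{proof}
\emph{The model.} For $a\in\R$ let $W_a$ be the $3$-manifold with two charts
\[
(z,x_1,x_2)\in\R\times(-2,2)\times\R,\qquad (t,\zeta,\theta)\in\R^2\times(1,5).
\]
They are glued by $t=z^3-3az+x_1x_2$, together with $(\zeta,\theta)=(z,x_1)$ for $x_1>1$ and $(\zeta,\theta)=(-z,x_1+6)$ for $x_1<-1$. So $t$ is a function on $W_a$. Fix $\lambda:(1,5)\to[-1,1]$ equal to $1$ on $(1,2)$ and to $-1$ on $(4,5)$. For each $s$, the line $\{z=s,\ x_2=0\}$ and the arc $\{t=s^3-3as,\ \zeta=\lambda(\theta)s\}$ form a circle $C_s$ in a level of $t$. For $a\ge0$ let $Y_a$ be the union of the $C_s$ with $s^2\le a$. Put
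\[
\mathcal W=\bigcup_{y\in\R^{n-1}}\{y\}\times W_{1-|y|^2},\qquad Y=\bigcup_{|y|\le1}\{y\}\times Y_{1-|y|^2}.
\]

A neighborhood of $Y$ embeds in $V$ so that $g=(y,t)$. Indeed, let $z_0:L\to\R$ be the $z$-coordinate of the membrane, and let $\tilde z$ be a smooth function with $|\tilde z-z_0|<\epsilon$ on $L$. For small $\epsilon$ we can shrink the band so that both ends are given by $|z-\tilde z|\le\epsilon$. Give the band a transverse coordinate $u\in[-\epsilon,\epsilon]$ which equals $z-\tilde z$ at $x_1=r$. The orientation of the fibers in the coordinates $(z,x_1)$ depends on the sign of $x_1$, so we can take $u=\tilde z-z$ at the other end. Now rescale $x_1$ and $x_2$, keeping their product, and put $\zeta=u+\lambda(\theta)\tilde z$. On $Y$ we have $|u|<\epsilon$, as required.

So we may work in a neighborhood $U$ of $Y$ in $\mathcal W$, whose slices $U_a\subset W_a$ depend only on $a=1-|y|^2$.

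\smallskip
\emph{One slice.} The function $t$ on $W_1$ has two critical points: $p=(1,0,0)$ of index $1$ at level $-2$, and $q=(-1,0,0)$ of index $2$ at level $2$. Let $U'$ be any neighborhood of $Y_1$. For $\rho$ slightly less than $2$, compress the circles $C_s$ over $\{|t|\le\rho\}$, inside $U'$. This is an integral surgery on $C_0$. It creates a critical point $p'$ of index $2$ just above $p$, and a critical point $q'$ of index $1$ just below $q$.

Use a metric which is Euclidean near $p$ and $q$. Near $p$ the ascending manifold of $p$ is the plane $x_1=x_2$. Just below $p'$, the descending circle of $p'$ can be taken to be some $C_s$ with $s$ close to $1$. It meets that plane once, transversely. The other trajectories descending from $C_s$ reach a level below $-2$, and they do so inside $U'$ if $\rho$ is close enough to $2$.

Morse's cancellation theorem applies under exactly these conditions. It removes $p$ and $p'$ by a change supported in any neighborhood of the closure of the descending disk of $p'$, truncated at that level \cite{La13}. In the same way we cancel $q$ and $q'$, using the plane $x_1=-x_2$. We obtain a function $t'$ without critical points on the surgered $W_1$, equal to $t$ outside a compact part of $U'$.

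\smallskip
\emph{All slices with $a>0$.} The scaling
\[
(z,x_1,x_2)\mapsto(a^{1/2}z,\,x_1,\,a^{3/2}x_2),\qquad (t,\zeta,\theta)\mapsto(a^{3/2}t,\,a^{1/2}\zeta,\,\theta)
\]
is a diffeomorphism $W_1\to W_a$ which takes $Y_1$ to $Y_a$. Choose $U'$ relatively compact, and so small that its image lies in $U_a$ for all $a\in(0,1]$. Transport the surgery and the function $t'$ to $W_a$. As $a\to0$, the support of the change shrinks to $C_0$.

\smallskip
\emph{Near $a=0$.} For $a\le0$ the part of the level $t=0$ in the first chart is a graph over the $(x_1,x_2)$-plane. For $a=0$ this graph is smooth except at the origin. Take a thin annular neighborhood of $C_0$ in the zero level of $W_0$. Its boundary consists of regular points, so it extends to a product wall over $|t|\le\tau$, $|a|\le a_1$, where $a_1\ll\tau\ll1$. Let $R_a\subset U_a$ be the region bounded by the wall and by the levels $t=\pm\tau$.

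The pairs $(R_a,C_0)$, with the germs of $t$ along $\partial R_a$, form a trivial family. For $a<0$ the function $t$ has no critical points. So each $R_a$ is the product of an annulus and an interval, $C_0$ is its core, and $t$ is the projection near the boundary. Decrease $a_1$ so that the change at $a=a_1$ is supported in $\Int R_{a_1}$. Let $R'$ be the surgered $R_{a_1}$, and let $k$ be the framing of the surgery relative to the annulus.

The manifold $R'$ is a solid torus, and a level circle of the wall represents $\pm k$ times a generator of $\pi_1(R')$. But $t'$ has no critical points, so $R'$ is also the product of an annulus and an interval, and that circle is a generator. Hence $k=\pm1$.

The trace of the surgery is therefore a Lefschetz fibration over $[-a_1,a_1]\times[-\tau,\tau]$ with one singular point. We use it to replace $\bigcup_{|a|\le a_1}R_a$. It induces a second function $t''$ on $R'$, without critical points and equal to $t$ near the boundary.

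Comparing the two product structures gives a diffeomorphism $\Phi$ of $R'$ with $t'=t''\circ\Phi$, which is the identity near the bottom and the wall. Its restriction to the top annulus is homotopic, hence isotopic, to the identity relative to the boundary. So we may assume that $\Phi$ is the identity near all of $\partial R'$. Such a diffeomorphism of a solid torus is isotopic to the identity relative to the boundary: straighten a meridian disk and apply Cerf's theorem \cite{C68}. Thus, by an isotopy in a collar of $R'$, we can arrange that $t''=t'$.

Finally we pull everything back by $y\mapsto1-|y|^2$. As for a birth, the manifold has changed by one surgery on the core, and the only singularities left form a sphere of Lefschetz singularities. The new map takes its values near $L$, because $t'$ has no local extrema. In a fiber through a new singular point we have only pinched an annulus which runs along the band, and this gives the last assertion.
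\end{proof}

\begin{lemma}\label{tubes}
Suppose that $g$ has a section $S$. Then each wrinkle can be replaced by one spherical fold and, possibly, a sphere of Lefschetz singularities. The manifold changes at most by a connected sum with $S^1\times S^{n+1}$, and $g$ is unchanged near $S$ and near its other singularities and membranes.
\end{lemma}

\begin{proof}
\emph{Indefinite wrinkles.} Let $\tilde z$ be as in the previous proof, and let $r$ be small. The equations $z=\tilde z(y,t)$, $x_1=\pm2r$ define two sections over a disk neighborhood of $L$. Join them by a tube. There is now a closing band which follows the $x_1$-lines to the feet of the tube, and passes through the neck on the side opposite to its membrane. Apply Lemma~\ref{trade}. The spherical fold of the tube is untouched, and the manifold is again $V$ by $(*)$.

\smallskip
\emph{Definite wrinkles.} Changing the signs of $z$ and $t$ if necessary, we have $t=\phi(y,z)+|x|^2$, where $\phi=z^3-3az$ and $a=1-|y|^2$. Put
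\[
\Lambda^+=\{|y|\le1,\ -2\sqrt a\le z\le\sqrt a\}.
\]
We first extend these coordinates to a neighborhood of $\Lambda^+\times\{0\}$.

Let $\varrho=|(y,z)|$, and suppose that the coordinates are defined for $\varrho<1+5e$ and small $x$. The map $\gamma=(y,\phi)$ embeds the region $\{z<0,\ \partial_z\phi>0\}$ in the base. There $(y,t,x)$ are coordinates, and each equation $x=\text{const}$ defines a local section. Let $H$ be a smooth disk slightly larger than $\{1+e\le\varrho\le1+4e,\ z<0,\ |y|\le1\}$. Attach a thin tube over $\gamma(H)$, from a section $x=\text{const}\ne0$ to a constant section of a reservoir.

Now define a section $\sigma$ near $\gamma(\Lambda^+\cap\{\varrho\ge1+e\})$. It is $x=0$ for $\varrho\le1+2e$. It travels through the neck, avoiding the membrane of the tube, as $\varrho$ grows to $1+3e$. After that it is constant in the reservoir. Extend the vertical coordinates $x$ along $\sigma$, and define $z$ near $\sigma$ by the equation $t=\phi(y,z)+|x|^2$. This is the required extension.

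Since $\phi(y,-2\sqrt a)=\phi(y,\sqrt a)$, there is a function $h(y,z)\ge0$, supported as close to $\Lambda^+$ as we like, with $\partial_z(\phi-h)>0$ everywhere. This is clear for a single $y$, and the conditions are open and convex, so a partition of unity in $y$ gives $h$. Let $\beta:[0,\infty)\to[0,1]$ be nonincreasing with small support and $\beta(0)=1$. Replace $t$ by
\[
\phi(y,z)+|x|^2-\beta(|x|^2)\,h(y,z).
\]
The derivative with respect to $|x|^2$ is $1-\beta'h>0$, and at $x=0$ the derivative with respect to $z$ is positive. So the wrinkle has disappeared.
\end{proof}

For a map $g$ with section $S$, whose singularities are Lefschetz singularities, spherical folds and double folds, let $A$ be the union of $S$, the singular set and the membranes. It is compact and meets each fiber in a finite set. We say that $g$ is \emph{well connected} if $g^{-1}(m)-A$ is connected for every $m\in S^n$.

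The following proposition is the main step.

\begin{proposition}\label{double}
Suppose that $g:V\to S^n$ has a section $S$, has only Lefschetz singularities and double folds, and is well connected. Then $V$ admits an allowable Lefschetz fibration with section $S$.
\end{proposition}

\begin{proof}
Fix a reservoir $P$ and put $\phi_0(z)=z^3-3z$. For a small $r_0>0$, let $X$ be the union over all double folds of the sets $\{|z|\le1,\ x_1x_2=0,\ |x|\le r_0\}$. A fiber meets $X$ in finitely many crosses, each with four \emph{tips}. In the surface $g^{-1}(m)-A$ a cross appears as four disjoint closed rays. So this surface remains connected when we remove $X$ and $P$.

In particular the two branches at each Lefschetz singularity are joined by a vertical path of regular points which misses $X$. By compactness we can choose all these paths inside a compact set $K$ disjoint from $X$.

\smallskip
\emph{Step 1: disjoint lanes to the reservoir.} Each tip is joined to $\partial P$ by a vertical arc which prolongs its axis and otherwise misses $A\cup X\cup P$. Thicken the arc to a strip $O\times[-1,1]\times[0,1]$, embedded over a small disk $O$. The strip starts in the hypersurface $x_j=\pm r_0$ along the $x_j$-lines of the coordinates $(y,t,z,x_j)$, and ends transversely on $\partial P$. Choose finitely many strips so that each tip lies in the interior of the initial edge of one of them. These strips may cross each other.

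Let $z_0(t)$ be the inverse of $\phi_{0|[-1,1]}$, and let $\tilde z(t)$ be smooth with $|\tilde z-z_0|<\epsilon/2$ on $[-2,2]$. Each double fold has four \emph{arms}
\[
\{|t|\le2+\epsilon',\ \ |z-\tilde z(t)|\le\epsilon,\ \ r_0/2\le\pm x_j\le r_0\},\qquad j=1,2 .
\]
We call the face $x_j=\pm r_0$ of an arm its \emph{port}. For small $\epsilon$ and $\epsilon'$ the arms are disjoint from each other and from $K$, and they meet the strips only in the ports. Moreover, each vertical interval of a port lies in the interior of the initial edge of some strip.

Fix a vertical area form on the regular set of $g$, and a function $\mu$ which is positive on $(-\epsilon,\epsilon)$ and zero elsewhere. On each strip take the vertical vector field which points along the strip, preserves area, and has flux density $\chi(y,t)\,\mu(z-\tilde z)\,|dz|$ through the initial edge. Here $\chi\ge0$ is supported where the initial edge contains the interval of the port. Choose the functions $\chi$ so that, for each port, their sum is positive for $|t|\le2$.

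Let $\Xi$ be the sum of these vector fields. In each fiber it has compact support and preserves area. Its flow enters only through the ports and leaves only through $\partial P$, transversely. Over $|t|\le2$, almost every trajectory which starts in the interior of a port reaches $\partial P$. Otherwise a set of trajectories of positive flux would run forever, and would sweep out an infinite area.

Reaching $\partial P$ is an open condition. So for each double fold we find finitely many compact sets $O_i\subset S^n$, whose interiors cover the annulus $|t|\le2$, and closed intervals $J_i\subset(-\epsilon,\epsilon)$, with the following property. At all four ports, the trajectories which start at $(y,t)\in O_i$, $z-\tilde z\in J_i$ reach $\partial P$. Shrink the $J_i$ so that they are pairwise disjoint.

There is a number $M=M(n)$ such that $S^{n-1}$ has covers by arbitrarily small round balls, colored with $M$ colors so that balls of the same color have disjoint closures. Choose disjoint closed intervals $J_{i,1},\dots,J_{i,M}\subset J_i$. A \emph{lane} is the union of the trajectories which start from $O_i\times J_{i,l}$ at one port. The lanes of all double folds are compact and pairwise disjoint, since they consist of distinct trajectories of one vector field.

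\smallskip
\emph{Step 2: chopping.} We treat each double fold in the same way. Choose $r>0$ so small that $\{|z|\le1+r,\ |x_1|,|x_2|\le3r\}$ misses the lanes, the arms and $K$. Let $\delta=4/N$, where the integer $N$ is large compared with all previous choices.

Take a colored cover of $S^{n-1}$ by balls $B_v$ of radius less than $\delta$. Normalizing the standard bump functions of these balls, we get a partition of unity $\sigma_v$. Every sufficiently small $s>0$ is a regular value of $\sigma_v$, and $\{\sigma_v\ge s\}$ is then a disk. For $k=1,\dots,N$ put $T_k=[2-k\delta,\,2-(k-1)\delta]$. For each pair $w=(k,v)$ choose $i$ with $B_v\times T_k\subset\Int O_i$, taking $B_v$ closed. Put $J_w=J_{i,l}$, where $l$ is the color of $B_v$.

For each $k$ choose disjoint closed intervals $I_{k,v}$ in the interior of $z_0(T_k)$. Arrange them so that $I_{k,v}$ precedes $I_{k,v'}$ whenever $J_{k,v}$ precedes $J_{k,v'}$. Let $h_w(z)$ be $0$ to the left of $I_w$ and $1$ to its right. On $\Int I_w$ let $h_w'$ be positive, with a single critical point which is a nondegenerate maximum. Finally, for $0<\kappa\ll\delta$, choose $\psi$ with $\psi'>0$ and
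\[
\psi=\phi_0\ \text{ for }z\le-1-\delta,\qquad \psi=2+\kappa z\ \text{ for }|z|\le1,\qquad \psi=\phi_0+4\ \text{ for }z\ge1+\delta .
\]
Define
\[
\phi(y,z)=\psi(z)-\delta\sum_{k,v}\sigma_v(y)\,h_{k,v}(z).
\]
Then $\phi=\phi_0$ for $|z|\ge1+\delta$, and $\phi-\phi_0=O(\delta)$. Let $\beta$ be $1$ on $[-2r,2r]$ and supported in $(-3r,3r)$. Replace the last component of $g$ by
\[
t=\phi_0+\beta(x_1)\beta(x_2)(\phi-\phi_0)+x_1x_2 .
\]
For small $\delta$ the $x$-gradient vanishes only at $x=0$. So the singular set is $\{x=0,\ \partial_z\phi=0\}$.

The set $\{\partial_z\phi\le0\}$ is the disjoint union of the sets $\Lambda_w=\{\delta\,\sigma_v(y)\,h_w'(z)\ge\kappa\}$. We claim that each of them is the membrane of an indefinite wrinkle. Indeed, $\Lambda_w$ projects onto a disk of values of $y$. Over its interior $\phi(y,\cdot)$ has two nondegenerate critical points in $I_w$, and they merge generically over its boundary. The normal form for such a merging \cite[Theorem 7.5.13]{Ho83} and the Morse lemma with parameters give
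\[
\phi=Z^3-3a(y)Z+b(y)
\]
near $\Lambda_w$. Here $Z(y,z)$ is increasing in $z$, and $a$ is a defining function of the disk. The local normal forms match because, where $a>0$, the critical values determine $a$ and $b$, and hence $Z$. Choose coordinates in which the disk is $|y|\le1$. Subtracting $b$ from $t$, and multiplying $Z$, $t$, $x_2$ by suitable positive functions of $y$, we obtain the standard formula.

The lens $L_w$ lies in the product of $B_v$ and the $\kappa$-neighborhood of $T_k$. In particular, lenses whose indices $k$ differ by two or more are disjoint.

\smallskip
\emph{Step 3: disjoint closing bands.} Choose disks $D_w\subset O_i$ around the $L_w$, so close to them that two of these disks meet only if the lenses do. Put $j=1$ if $k$ is odd and $j=2$ if $k$ is even. We construct a closing band for $\Lambda_w$ over $D_w$, with $x_j$ in the role of $x_1$. Each half of it has four parts.

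\begin{itemize}
\item[(i)] For $r\le\pm x_j\le r_0/2$ it is the strip $z\in I_w$. The other coordinate $x_{3-j}$ is $O(\delta)$ there. So $(y,t,z,x_j)$ are coordinates for the new map as well, and the strip misses the lanes and $K$.
\item[(ii)] In the arm it interpolates linearly between the intervals $I_w$ and $\tilde z+J_w$. Both lie in $|z-\tilde z|\le\epsilon$, because $\delta$ is small.
\item[(iii)] It follows its lane to $\partial P$.
\item[(iv)] In a collar of $\partial P$ in $P$ it narrows around its midline, and then moves to a constant angular position $\theta_w^\pm\in\partial B^2$.
\end{itemize}

We check that different bands are disjoint. We may assume that $D_w$ meets $D_{w'}$. If the two wrinkles come from different double folds, or if $k$ and $k'$ have different parity, the bands use different axes, arms and lanes. Otherwise $k=k'$, and $B_v$ and $B_{v'}$ have different colors. Then $J_w$ and $J_{w'}$ are disjoint, and they occur in the same order as $I_w$ and $I_{w'}$. In either case parts (i)--(iii) are disjoint, and the lanes are different.

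For part (iv), let $d>0$ be a lower bound for the angular distance between the midpoints of the ends of two different lanes in a common fiber. It does not depend on $\delta$. For small $\delta$ we can choose the points $\theta_w^\pm$ all distinct, and within $d/4$ of the corresponding midpoints over the whole of $D_w$. Then no collisions occur.

Now stabilize $P$, inside the collar, with one handle for each $w$. Place the feet of this handle next to $\theta_w^+$ and $\theta_w^-$, and let the birth along its meridian take place away from $D_w$. Join the two halves of the $w$-th band over the $w$-th handle.

\smallskip
\emph{Step 4: conclusion.} Apply Lemma~\ref{trade} to all the wrinkles, with disjoint supports. The resulting map is a Lefschetz fibration with section $S$. The core of the $w$-th band crosses the reservoir in one arc, which runs once over the $w$-th handle and over no other. By Lemma~\ref{reservoir} and $(*)$, the total space is diffeomorphic to $V$.

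The fibers are connected. Indeed, the components of the fibers of a Lefschetz fibration form a covering space of the base, and here $V$ is connected and $S^n$ is simply connected.

To prove allowability it remains to join the two branches at each node by a vertical path of regular points. This is clear for the nodes of the births. In each fiber, the long sides of the bands lead to the planar part of the stabilized reservoir, which the bands do not disconnect. By Lemma~\ref{trade} this settles the other new nodes. For an old node take its path in $K$. If this meets a band or $P$, keep only the initial and final segments, and join them through the reservoir along the sides of the bands.
\end{proof}

\begin{lemma}\label{summand}
If $V'=V\cs(S^1\times S^{n+1})$ admits an allowable Lefschetz fibration with section $S\subset V$, then so does $V$.
\end{lemma}

\begin{proof}
Let $F$ be a regular fiber. The map $\pi_1(F-S)\to\pi_1(V'-S)$ is onto. Indeed, away from the singular fibers we have a bundle, with a section parallel to $S$ which extends over the simply connected base $S^n$. So the circle of the summand is homotopic in $V'-S$ to a generic loop in $F$ which passes through a reservoir $P$. Push its double points along the loop into $P$, so that it is embedded outside $P$.

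Stabilize $P$ with one handle for each passage of the loop, and route each passage over its handle. The loop becomes a simple nonseparating curve $c$. Perform births along the curves $a_i$ dual to the meridians, over disjoint disks of regular values away from $c$. By Lemma~\ref{reservoir} and $(*)$, the reservoir is again $S^n\times B^2$. This is simply connected, so $c$ has the homotopy class of the original loop. A birth along $c$ now gives $V$, by $(*)$. Each new singular fiber has a single nonseparating node, so the fibration is allowable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A Lefschetz fibration, with its differential, is a formal one. Conversely, start from a formal Lefschetz fibration. Apply Theorem~\ref{EM} on $V-\Sigma$, relative to a neighborhood of $\Sigma\cup S$, and then Lemma~\ref{tubes}. We obtain a map $g$ with section $S$ which has only Lefschetz singularities and spherical folds. By Lemma~\ref{summand} we can ignore summands $S^1\times S^{n+1}$, and we keep calling the manifold $V$.

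\smallskip
\emph{Making $g$ well connected.} None of the local models has a small closed component in a fiber. More precisely, every point of $V$ has a neighborhood whose points outside $A$ are joined, by vertical paths missing $A$, to one compact subset of $V-A$. So there are finitely many boxes $D_i\times B^2\subset V-A$, embedded over disks $D_i$, such that every component of every $g^{-1}(m)-A$ meets one of them.

In the first box take a constant section. The sections chosen before the $i$-th box meet each of its vertical disks in finitely many points. So we can cover $D_i$ by the interiors of finitely many small disks, over which there are constant sections of the box that miss each other and all earlier sections. Join each section so chosen, by a thin tube, to its own constant section of a new reservoir.

Every component of every $g^{-1}(m)-A$ is now joined to the reservoir by an open neck. The membrane of a tube does not disconnect its neck. Hence the new map is well connected.

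\smallskip
\emph{From spherical folds to double folds.} Consider a spherical fold, with its coordinates $(b,\eta,\xi)$. Stabilize a new reservoir with one handle, placing the birth away from $b=0$. Since $g$ is well connected, the fiber over $b=0$ contains a simple closed curve $c$ which runs once over that handle, passes through the membrane, and otherwise misses $A$.

Choose coordinates $(\theta,b,u)$ near $c$ in which the membrane is $\theta=u=0$, and compress over $\{|b|\le\rho\}$ for a small $\rho$. The manifold is again $V$, by Lemma~\ref{reservoir} and $(*)$. The map is still well connected, because the meridian of the handle joins the two sides of $c$.

What remains of the membrane is an annulus over $\rho\le|b|\le1$. Near its two boundary spheres we have
\[
|b|^2=\rho^2+|w|^2-u^2\qquad\text{and}\qquad|b|^2=1-|\eta|^2+\xi^2 .
\]
For each $y=b/|b|$, the annulus is there a ray in the $w$-plane and a ray in the $\eta$-plane, respectively. Let $t$ be the increasing affine function of $|b|^2$ which ranges over $[-2,2]$. By the Morse lemma, the standard double fold has exactly this form near the two boundary spheres of its membrane.

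Along the rest of the membranes both maps are submersions, and the membranes are local sections. After a reflection at one end if necessary, the two identifications extend over the annulus, because $\pi_{n-1}(\SO(2))=0$. So the spherical fold has become a double fold.

We do this for each spherical fold in turn, and apply Proposition~\ref{double}.
\end{proof}

For the corollaries we have to construct formal fibrations. Let $\mathcal H$ be the quaternionic Hopf bundle over $S^4$, regarded as a real bundle.

\begin{lemma}\label{formal}
Suppose that $TV$ is stably isomorphic to $E\oplus p^*\mathcal H$, where $E$ is an oriented plane bundle and $p:V\to S^4$ is a map. Suppose also that $E$ is trivial on the preimage $\Sigma$ of a regular value of $p$. Then $V\cs(S^2\times S^n)$ admits an allowable Lefschetz fibration over $S^n$ with a section.
\end{lemma}

\begin{proof}
Let $\Sigma\times B^4$ be the preimage of a small ball. Trivializing $E$ and $p^*\mathcal H$ there, we get a stable framing of $\Sigma$. By Hirsch's theorem \cite{Hi59} it is induced by an immersion $\iota:\Sigma\times\C\to\R^n\subset S^n$. Identify $B^4$ with the unit ball of $\C^2$, put $f(y,z_1,z_2)=\iota(y,z_1z_2)$, and extend $f$ to a map $V\to\R^n$.

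On $\Sigma\times S^3$ the kernel of $df$ is trivialized by the vector $(z_1,-z_2)$. The resulting framing of $V$ differs from the product framing by a map $S^3\to\mathrm{SU}(2)$ of degree $\pm1$, that is, by a generator of $\pi_3(\SO)$. The clutching function of $\mathcal H$ is also a generator. The two agree for one of the two orientations of the identification of $B^4$. With that choice, the isomorphism $TV\cong f^*TS^n\oplus E$ defined by $df$ near $\Sigma$ extends stably over $V-\Sigma$.

Let $V'$ be the connected sum of $V$, of $S^2\times S^n$, and of $k$ copies of $S^1\times S^{n+1}$. Extend $f$ by the projection on $S^2\times S^n$, with section $S=\{*\}\times S^n$, and by a constant on the other summands. Extend $E$ by the pullback of the plane bundle of Euler number $2m$ on $S^2$, which is stably trivial, and trivially on the other summands. We get a stable isomorphism $TV'\cong f^*TS^n\oplus E$ over $V'-\Sigma$, which near $\Sigma\cup S$ is an actual isomorphism compatible with $df$.

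Put $d=n+2$. The only obstruction to destabilizing this isomorphism, relative to a neighborhood of $\Sigma\cup S$, lies in $\pi_d(\SO,\SO(d))$. This group is $\Z/2$ for odd $d$. For even $d$ it is $\Z$, and the obstruction is half the difference of the relative Euler numbers. In both cases the generator is the obstruction for the standard stable framing of $S^d$, so each parallelized summand $S^1\times S^{n+1}$ decreases the obstruction by one. For even $d$, changing $m$ by one changes it by two.

Hence we can choose $m$ and $k\ge0$ so that the obstruction vanishes. Then $V'$ has a formal Lefschetz fibration, and we apply Theorem~\ref{main} and Lemma~\ref{summand}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable}]
Case $(a)$ is Lemma~\ref{formal} with $p$ constant and $\Sigma=\emptyset$.

In dimension at most seven, a stable spin bundle is determined by its class $p_1/2\in H^4(V;\Z)$, and for $\mathcal H$ this class is a generator. In case $(b)$, represent the Poincar\'e dual of $\frac{p_1}2(V)$ by an oriented submanifold $\Sigma$, which has dimension at most three. Its normal bundle is spin, hence trivial. The Pontryagin--Thom construction gives $p:V\to S^4$ such that $TV$ is stably isomorphic to $p^*\mathcal H$. Apply Lemma~\ref{formal} with $E$ trivial.
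\end{proof}

\begin{proof}[Proof of Corollary~\ref{six}]
\emph{`If' part.} Let $E$ have Euler class $c$. The stable bundle $TV-E$ is spin, and its class $q=p_1/2$ satisfies $2q=p_1(V)-c^2$. So $c\,q=0$. Represent the dual of $q$ by a connected oriented surface $\Sigma$. Then $E$ is trivial on $\Sigma$. So is the normal bundle of $\Sigma$, because its class $w_2$ is the reduction of $c$. As above, $TV-E$ is stably isomorphic to $p^*\mathcal H$ for the Pontryagin--Thom map $p$ of $\Sigma$, and Lemma~\ref{formal} applies.

\smallskip
\emph{`Only if' part.} Let $f:V'\to S^4$ be a Lefschetz fibration with singular set $\Sigma$, where $V'=V\cs(S^2\times S^4)$. Since $\Sigma$ has codimension four, the Euler class of $\ker df$ extends to an integral lift $c'$ of $w_2(V')$. The class $p_1(V')-c'^2$ vanishes on $V'-\Sigma$, so it comes from $H^4(V',V'-\Sigma)$.

On each normal space of $\Sigma$ the Hessian of $f$ is equivalent to $(z_1,z_2)\mapsto z_1z_2$. The two coordinate planes are intrinsic, being its zero set. So the vector $(z_1,-z_2)$ is well defined up to sign, and it is tangent to the fibers of the Hessian. It follows that $\ker df$ has a line subbundle on a small sphere bundle around $\Sigma$. Therefore $c'$ vanishes rationally on that $3$-sphere bundle, and hence on $\Sigma$.

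We conclude that $c'\,(p_1(V')-c'^2)=0$. The summand $S^2\times S^4$ contributes nothing to this number, so the component of $c'$ in $H^2(V;\Z)$ is the required class.
\end{proof}

\section{Final remarks}\label{final}

\begin{remark}\label{embedded}
The immersion of the singular set can be put in general position. It suffices to compose $f$, near one piece of the singular set at a time, with a small diffeomorphism of the base, and to cut off the change where $f$ is a submersion. For $n\le3$ the result has at most one node in each fiber, as in \cite{Z15,I26}. For $n\ge4$ we do not know whether fibers with several nodes can be avoided.
\end{remark}

\begin{remark}
Theorem~\ref{main} is an existence statement. We do not claim that the fibration is homotopic to the given formal one, and the proof gives no bound on the genus. The section, and the fact that the base is a sphere, are essential to our argument: through Lemma~\ref{reservoir} they supply the summands $S^1\times S^{n+1}$ which the surgeries consume. We do not know whether the section can be replaced by the assumption that the fiber is nontrivial in rational homology.
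\end{remark}

\end{document}
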